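\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\Th}{\mathbf{\Theta}}
\newcommand{\g}{\gamma}
\newcommand{\EEE}{\mathcal E}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\hull}{hull}

\title{A short proof that Thurston's algorithm computes the core entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Y.~Gao proved that Thurston's algorithm, applied to a weak critical marking
of a postcritically finite polynomial, returns the core entropy. We give a
short proof of this theorem, in every degree and for every weak critical
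marking. After finitely many points and internal rays are deleted from the
filled Julia set, Thurston's matrix describes summation over preimages, acting
on indicator functions of arcs. The theorem then follows by comparing
Perron--Frobenius eigenvectors.

\smallskip
\noindent\textbf{AMS Subject Classification}: 37B40, 37F10, 37F20.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background of the paper}
W.~Thurston proposed to study the parameter spaces of complex polynomials
through the entropy of their Hubbard trees. He also gave an algorithm that
computes this entropy from finitely many external angles, without constructing
the tree \cite{TG}. The continuity theorems of Tiozzo \cite{Ti} and of Gao and
Tiozzo \cite{GT} rest on this algorithm.

In degree two, proofs that the algorithm is correct appear in
\cite[Section 13]{TG} and \cite[Section 3.1]{J}, and Lindsey, Tiozzo and Wu
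\cite{LTW} extended the comparison to all eigenvalues off the unit circle. The
case of arbitrary degree is the main theorem of Y.~Gao's paper \cite{G}. We know
of no shorter proof in that generality. The recent paper \cite{G2}, which
treats general laminations, again works with a collapsed dynamical system.

\subsection{An introduction to this article}
Let $f$ be a polynomial of degree $d\ge2$ which is \emph{postcritically finite},
meaning that its critical points have finite orbits. Let $H_f$ be its Hubbard
tree.

\begin{definition}[core entropy]
The \emph{core entropy} of $f$ is the topological entropy $h(H_f,f)$ of the map
$f:H_f\to H_f$.
\end{definition}

A \emph{weak critical marking} $\Th$ of $f$ is a finite family of sets of angles
which locate the critical points (Definition \ref{def:marking}). Thurston's
algorithm builds from $\Th$ a non-negative matrix $A$, indexed by pairs of
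postcritical angles (Definition \ref{def:algorithm}). Its spectral radius is
denoted by $\rho(\Th)$.

\begin{theorem}[Gao]\label{thm:main}
For every postcritically finite polynomial $f$ and every weak critical marking
$\Th$ of $f$,
\[\log\rho(\Th)=h(H_f,f).\]
\end{theorem}

The difficulty in higher degree is that one angle may stand for several
postcritical points, so a pair of angles does not determine an arc of $H_f$. In
\cite{G} this is overcome by collapsing certain internal rays, which gives a new
map of the plane and a new tree. The matrix $A$ is then realized by a map of a
graph, this graph is collapsed in turn, and the maps are adjusted until there is
a finite-to-one semi-conjugacy. Four dynamical systems have to be compared.

Our proof uses no quotient space and no dynamical system other than $f$. Let $Z$
be the union of the marked internal rays and marked Julia points. Outside $Z$, a
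pair of angles does determine an arc. The main step is a pointwise identity
(Proposition \ref{prop:transfer}): summing the indicator function of this arc
over the preimages of a point reproduces the rule that defines $A$. Evaluated at
one point in each edge of $H_f$, the identity becomes a matrix equation $BC=CA$,
where $B$ is a block of the incidence matrix of $H_f$. The only other step is to
see that a non-negative eigenvector of $A$ killed by $C$ has eigenvalue at most
$1$ (Proposition \ref{prop:degenerate}).

Several ideas come from earlier work. Comparing eigenvectors through an equation
$BC=CA$ is the quadratic argument recorded by Jung \cite[Section 3.1]{J}, who
credits it to Gao. The rays in $Z$ are those collapsed in \cite{G}, and it is
observed there that the pairs lost in the collapse end up at periodic points,
where they are no longer separated. Cutting the plane along marked rays goes
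back to \cite{BFH,P1}, and the count of faces in Lemma \ref{lem:circle} is the
usual one (compare \cite[Section 4.2]{G}). What is new is the use of the
pointwise identity, and of a single eigenvector, in place of the topological
constructions. No result of \cite{G} is assumed.

Sections \ref{sec:entropy} and \ref{sec:trees} state the classical facts that we
use. Section \ref{sec:markings} treats weak critical markings, Section
\ref{sec:algorithm} describes the algorithm, and Section \ref{sec:proof} proves
Theorem \ref{thm:main}.

\section{Basic results about matrices and topological entropy}\label{sec:entropy}

We write $\rho(M)=\lim\|M^n\|^{1/n}$ for the spectral radius of a square matrix,
and set $\rho(M)=0$ if $M$ is empty.

\begin{proposition}[Perron--Frobenius, {\cite[Section 8.3]{HJ}}]\label{prop:PF}
A non-empty square matrix $M$ with non-negative entries has non-negative left
and right eigenvectors with eigenvalue $\rho(M)$.
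\end{proposition}

\begin{proposition}[\cite{MS,AM}]\label{prop:markov}
Let $f$ be a continuous self-map of a finite tree $H$ which sends vertices to
vertices and each edge homeomorphically onto a union of edges. Define the
\emph{incidence matrix} $D$ by $D_{e,e'}=1$ if $e\subset f(e')$ and $D_{e,e'}=0$
otherwise. Then $h(H,f)=\log\max\{1,\rho(D)\}$.
\end{proposition}

\section{Postcritically finite polynomials and their Hubbard trees}\label{sec:trees}

From now on $f$ is a monic postcritically finite polynomial of degree $d\ge2$,
with filled Julia set $K$ and Julia set $J$. A \emph{postcritical point} is a
point $f^n(c)$ with $c$ critical and $n\ge1$. We put $\T=\mathbb R/\mathbb Z$ and
$\tau(x)=dx$. The facts recalled in this section can be found in
\cite{DH,Mi,P2}; for regulated arcs see also \cite[Section 3.1]{Z}.

\subsection{External and internal rays}
Each external ray $R(x)$, $x\in\T$, lands at a point $\g(x)$. The map
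$\g:\T\to J$ is continuous and onto, $f(R(x))=R(\tau x)$, and
$f\circ\g=\g\circ\tau$. A ray landing at a point with finite orbit has a rational
angle. No critical point in $J$ is periodic.

By a \emph{Fatou component} we mean a bounded one. The closures of the Fatou
components can be identified with $\ov\D$ so that each map
$f:\ov U\to\ov{f(U)}$ becomes $z\mapsto z^{\delta_U}$. This defines the
\emph{center} of $U$ and its \emph{internal rays}, which are the closed radii. We
call $U$ \emph{critical} if $\delta_U>1$. For every $U$, some $f^n(U)$ with
$n\ge1$ is critical.

The external rays landing at a point $q\in\partial U$ cut the plane into sectors,
one of which contains $U$. The one or two rays bounding that sector
\emph{support} $U$ at $q$.

\subsection{Regulated arcs and the Hubbard tree}
An arc in $K$ is \emph{regulated} if it meets the closure of each Fatou component
in a connected subset of the union of two internal rays. Single points count as
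arcs. We use the following standard properties.
\begin{itemize}
\item[(R1)] Any $z,w\in K$ are joined by a unique regulated arc $[z,w]$. A
connected finite union of regulated arcs is a finite tree, called a
\emph{regulated tree}, and it contains $[z,w]$ whenever it contains $z$ and $w$.
\item[(R2)] Let $z,w\in J$. Every path in $K$ from $z$ to $w$ contains
$[z,w]\cap J$. If $[z,w]$ meets a Fatou component $U$, it contains two internal
rays of $U$.
\item[(R3)] A regulated arc with no critical point in its interior is mapped by
$f$ homeomorphically onto a regulated arc. Hence the image of a regulated tree is
a regulated tree.
\end{itemize}
The \emph{Hubbard tree} $H_f$ is the union of the regulated arcs between
postcritical points. Its vertices are the postcritical points, the critical
points that it contains, and its branch points. Proposition \ref{prop:markov}
applies to $f:H_f\to H_f$. For two angles $x,y$ we write
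\[I(x,y)=[\g(x),\g(y)].\]

Let $U$ be a Fatou component with center $c$. For $q\in\partial U$, the
\emph{wake} of $U$ at $q$ is $W_q=\{x\in\T: q\in[c,\g(x)]\}$. The next lemma is
well known.

\begin{lemma}\label{lem:wake}
The wakes of $U$ partition $\T$, and $x,y$ lie in the same wake if and only if
$I(x,y)\cap U=\emptyset$. Each wake $W_q$ is a closed arc, possibly a point, whose
endpoints are the angles of the rays supporting $U$ at $q$.
\end{lemma}

\begin{proof}
The arc $[c,\g(x)]$ meets $\ov U$ in exactly one internal ray, so the wakes
partition $\T$. If $x,y\in W_q$, then $I(x,y)\subset[\g(x),q]\cup[q,\g(y)]$ misses
$U$. If $x,y$ lie in different wakes, then $I(x,y)=[\g(x),c]\cup[c,\g(y)]$.

Choose $t$ with $\g(t)\in\partial U\setminus\{q\}$, and let $O$ be the component of
$\T\setminus\g^{-1}(q)$ containing $t$. The rays at the ends of $O$ bound the sector
at $q$ that contains $U$, so they are the supporting rays. If $x\notin O$, then
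$\g(x)$ is outside this open sector, so $x\in W_q$. If $x\in O$, then $\g(O)$
contains a path from $\g(x)$ to $\g(t)$ avoiding $q$. By (R2) we have
$q\notin I(x,t)$, and so $x\notin W_q$. Thus $W_q=\T\setminus O$.
\end{proof}

\section{Weak critical markings and the induced partitions}\label{sec:markings}

\subsection{Weak critical markings}
We identify $\T$ with $\partial\D$, and denote by $\hull(\Theta)$ the convex hull
in $\ov\D$ of a set $\Theta\subset\T$. We use straight chords, that is, the Klein
model of the hyperbolic disk.

\begin{definition}[weak critical marking]\label{def:marking}
A \emph{weak critical marking} of $f$ is a finite family $\Th$ of subsets of $\T$.
Each has at least two angles and is sent by $\tau$ to a single angle. The family
consists of the following sets.
\begin{itemize}
\item[(F)] One set $\Theta(U)$ for each critical Fatou component $U$. It has
$\delta_U$ angles, whose rays support $U$ at $\delta_U$ distinct points. If
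$n\ge1$ is the least integer such that $U'=f^n(U)$ is critical, then
$f^n(\g(\Theta(U)))\subset\g(\Theta(U'))$.
\item[(J)] Sets $\Theta_j(c_j)$ with pairwise disjoint hulls, such that the rays
of $\Theta_j(c_j)$ land at a critical point $c_j\in J$. The $c_j$ need not be
distinct, and each critical point $c\in J$ has multiplicity
$\sum_{c_j=c}(\#\Theta_j(c_j)-1)$.
\end{itemize}
\end{definition}

This is \cite[Definition 4.1]{G}, with the periodic and preperiodic cases of (F)
stated together. In the periodic case the inclusion in (F) says that the marked
points contain the orbit of a root, that is, of a boundary point fixed by the
first return map. The supporting rays may be chosen on either side, independently
of one another.

Fix a weak critical marking $\Th$, and let
\[P=\{\tau^n\theta: n\ge1,\ \theta\in\Theta\in\Th\}\]
be the set of \emph{postcritical angles}. A set $\Theta\in\Th$ \emph{separates}
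$x$ and $y$ if they lie in different components of $\T\setminus\Theta$. In
particular, neither of them then belongs to $\Theta$.

\subsection{The partition of the circle}

\begin{lemma}\label{lem:circle}
The hulls of the elements of $\Th$ are pairwise disjoint in $\D$. If $t\notin P$,
any two distinct angles of $\tau^{-1}(t)$ are separated by some element of $\Th$.
\end{lemma}

\begin{proof}
Consider an element $\Theta(U)$. The rays of any other element land at one point
or on the boundary of one other Fatou component. By Lemma \ref{lem:wake}, that
element lies in a single wake of $U$. The wakes are disjoint arcs, and each
contains at most one angle of $\Theta(U)$, as an endpoint. So no other hull meets
$\hull(\Theta(U))$ in $\D$, which together with (J) proves the first assertion.
Moreover, no chain of other elements, each meeting the next, joins two angles of
$\Theta(U)$.

Since $f$ has $d-1$ critical points counted with multiplicity, the hulls cut $\D$
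into $1+\sum_\Theta(\#\Theta-1)=d$ convex faces. A face has at most one side on
each hull. Every face borders on an arc of $\T$. Indeed, otherwise its sides would
come from a closed chain of distinct elements of $\Th$. By (J) the chain would
contain some $\Theta(U)$, and we have just excluded this.

The two ends of a side have the same image under $\tau$. So the images of the
circular arcs of a face fit together into a non-constant, positively oriented
loop, which covers $\T$. Each of the $d$ faces therefore borders on an angle of
$\tau^{-1}(t)$. These $d$ angles belong to no element of $\Th$, so each borders on
only one face. Hence they border on different faces, and the chord joining any
two of them crosses a hull.
\end{proof}

\subsection{The partition of the dynamical plane}
For $\Theta\in\Th$ let $c_\Theta$ be the corresponding critical point: the center
of $U$ in case (F), and $c_j$ in case (J). Put
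\[S_\Theta=\bigcup_{\theta\in\Theta}[c_\Theta,\g(\theta)],\qquad
\Gamma_\Theta=S_\Theta\cup\bigcup_{\theta\in\Theta}R(\theta).\]
Thus $S_\Theta=\Gamma_\Theta\cap K$ is a star of internal rays or a point. The
components of $\mathbb C\setminus\Gamma_\Theta$ are called the \emph{sectors of
$\Theta$}. For $x,y\notin\Theta$, the rays $R(x)$ and $R(y)$ lie in different
sectors exactly when $\Theta$ separates $x$ and $y$.

\begin{lemma}\label{lem:sector}
Let $\Theta\in\Th$ and $x,y\in\T$.
\begin{enumerate}
\item If $\Theta$ separates $x$ and $y$, then $c_\Theta\in I(x,y)$.
\item Otherwise $I(x,y)\setminus S_\Theta$ is contained in one sector of $\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In case (J), the connected set $R(x)\cup I(x,y)\cup R(y)$ joins two sectors,
so it contains $c_\Theta$. In case (F), no angle of $\Theta(U)$ is interior to a
wake of $U$, so $x$ and $y$ lie in different wakes. Apply Lemma \ref{lem:wake} and
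(R2).

(2) By (R1), $I(x,y)\cap S_\Theta$ is connected or empty. So
$I(x,y)\setminus S_\Theta$ has at most two components. If there are two, they
contain $\g(x)$ and $\g(y)$ respectively. Then $x,y\notin\Theta$, and the two
components lie in the sectors of $R(x)$ and $R(y)$, which coincide.
\end{proof}

Define
\[Z=\bigcup_{\Theta\in\Th}\ \bigcup_{n\ge0}f^n(S_\Theta),\qquad X=K\setminus Z.\]
Then $f(Z)\subset Z$ and $f^{-1}(X)\subset X$. The set $Z$ contains the critical
points, the postcritical points and $\g(P)$. By (F), the successive images of
$S_{\Theta(U)}$ are single internal rays of non-critical components, until one of
them falls into some $S_{\Theta(U')}$. It follows that
\begin{itemize}
\item[(Z1)] $Z$ is a finite union of internal rays and points of $J$;
\item[(Z2)] if $U$ is critical, every internal ray of $U$ contained in $Z$ is
contained in $S_{\Theta(U)}$.
\end{itemize}
In particular $Z$ is closed and $Z\cap J$ is finite. So the marked angles are
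rational and $P$ is finite.

\begin{lemma}\label{lem:fibre}
Any two distinct preimages of a point $z\in X$ lie in different sectors of some
$\Theta\in\Th$.
\end{lemma}

\begin{proof}
There is a path in $X$ from $z$ to a point $\g(t)\in X$. This is trivial if
$z\in J$. If $z$ lies in a Fatou component $U$, it holds because $Z\cap\ov U$
consists of finitely many internal rays and boundary points. Since
$\g(P)\subset Z$, we have $t\notin P$. Continue the path along $R(t)$. The
resulting path avoids every $f(\Gamma_\Theta)$, and in particular the critical
values. Its lifts from two distinct preimages of $z$ thus avoid every
$\Gamma_\Theta$, and end along two distinct rays with angles in $\tau^{-1}(t)$. By
Lemma \ref{lem:circle}, some $\Theta$ separates these angles.
\end{proof}

\section{Thurston's entropy algorithm}\label{sec:algorithm}

\subsection{Separation sets}
Given $x,y\in\T$, list the elements of $\Th$ that separate them as
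$\Theta^1,\dots,\Theta^p$, $p\ge0$, in the order in which the chord from $x$ to $y$
crosses their hulls. The order is well defined by Lemma \ref{lem:circle}. Choose
angles
\begin{equation}\label{eq:theta}
\theta_0=x,\qquad \theta_j\in\Theta^j\quad(1\le j\le p),\qquad \theta_{p+1}=y.
\end{equation}

\begin{lemma}\label{lem:chord}
\begin{enumerate}
\item For $0\le j\le p$, no element of $\Th$ separates $\theta_j$ and
$\theta_{j+1}$.
\item For $0\le j<p$, the set $\Theta^{j+1}$ contains $\theta_j$ or separates it
from $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a_0=x$ and $a_{p+1}=y$. For $1\le j\le p$ choose a point $a_j$ of the chord in
$\hull(\Theta^j)$. If $\theta_j\notin\Theta\in\Th$, the segment from $\theta_j$ to
$a_j$ misses $\hull(\Theta)$, because the hulls are disjoint in $\D$. So
$\theta_j$ and $a_j$ lie in the same component of $\ov\D\setminus\hull(\Theta)$.

If some $\Theta$ separated $\theta_j$ and $\theta_{j+1}$, the chord would therefore
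cross $\hull(\Theta)$ between $a_j$ and $a_{j+1}$, and $\Theta$ would be missing
from the list. This proves (1). For (2), note that $a_j$ lies on the same side of
$\hull(\Theta^{j+1})$ as $x$.
\end{proof}

\subsection{The algorithm}

\begin{definition}[Thurston's entropy algorithm]\label{def:algorithm}
Take the real vector space with basis the unordered pairs $\{x,y\}$ of angles in
$P$, where $x=y$ is allowed. With the notation \eqref{eq:theta}, define a
non-negative matrix $A$ by
\begin{equation}\label{eq:A}
A\{x,y\}=\sum_{j=0}^{p}\{\tau\theta_j,\tau\theta_{j+1}\}.
\end{equation}
The output is $\log\rho(\Th)$, where $\rho(\Th)=\rho(A)$.
\end{definition}

The right side of \eqref{eq:A} does not depend on the choice of the $\theta_j$.
Every column of $A$ has sum at least $1$, so $\rho(A)\ge1$.

\begin{remark}
By Lemma \ref{lem:chord}(1), formula \eqref{eq:A} is the recursive rule of
\cite[Section 5.2]{G}. There the pairs $\{x,x\}$ are discarded unless $\#P=1$,
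which leaves a smaller matrix $A_0$. These pairs span an invariant subspace on
which $A$ has spectral radius $1$, so $\rho(A)=\max\{1,\rho(A_0)\}$. As $A_0$ has
integer entries, the two conventions agree unless $A_0$ is nilpotent. This case is
not considered in \cite{G}, but one has $A_0=(0)$ for the cubic portrait
$\{\{0,\frac13\},\{\frac49,\frac79\}\}$. The output must then be read as $0$, as
in Proposition \ref{prop:markov}, and our convention does this automatically.
\end{remark}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Thurston's rule counts preimages}
For $x,y\in\T$, let $\chi_{x,y}:X\to\{0,1\}$ be the indicator function of
$I(x,y)\cap X$. For a function $\varphi$ on $X$, put
\[L\varphi(z)=\sum_{f(w)=z}\varphi(w),\qquad z\in X.\]
Moving an endpoint of an arc within $Z$ has no effect on $X$. Precisely,
\begin{equation}\label{eq:slide}
[z,z']\subset Z\quad\Longrightarrow\quad [z,w]\cap X=[z',w]\cap X\quad
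\text{for all }w\in K,
\end{equation}
because each of $[z,w]$ and $[z',w]$ is contained in the union of the other with
$[z,z']$.

\begin{proposition}\label{prop:transfer}
For all $x,y\in\T$, with the notation \eqref{eq:theta},
\[L\chi_{x,y}=\sum_{j=0}^{p}\chi_{\tau\theta_j,\tau\theta_{j+1}}.\]
\end{proposition}

\begin{proof}
Suppose first that $p=0$. By Lemmas \ref{lem:sector}(2) and \ref{lem:fibre}, a
point of $X$ has at most one preimage on $I(x,y)$. So $L\chi_{x,y}$ is the
indicator function of $T\cap X$, where $T=f(I(x,y))$. This is a regulated tree
containing $I(\tau x,\tau y)$. Suppose that some $z\in T\cap X$ lies off
$I(\tau x,\tau y)$. The path $f|_{I(x,y)}$ starts and ends on $I(\tau x,\tau y)$,
so it runs out and back along the arc of $T$ that leads from there to $z$. The
interior points of this arc thus have at least two preimages on $I(x,y)$. Those
near $z$ lie in $X$, since $Z$ is closed, and this is a contradiction. Hence
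$L\chi_{x,y}=\chi_{\tau x,\tau y}$.

Now let $p>0$ and $0\le j<p$. By Lemmas \ref{lem:chord}(2) and
\ref{lem:sector}(1), the arc $I(\theta_j,y)$ contains a point $q$ of
$S_{\Theta^{j+1}}\subset Z$. Cut the arc at $q$, and use \eqref{eq:slide} to replace
$q$ by $\g(\theta_{j+1})$ in both pieces. This gives
$\chi_{\theta_j,y}=\chi_{\theta_j,\theta_{j+1}}+\chi_{\theta_{j+1},y}$, and therefore
\[\chi_{x,y}=\sum_{j=0}^{p}\chi_{\theta_j,\theta_{j+1}}.\]
By Lemma \ref{lem:chord}(1), the first case applies to each term.
\end{proof}

\subsection{Eigenvectors carried by $Z$}

\begin{proposition}\label{prop:degenerate}
Let $v$ be a non-negative right eigenvector of $A$ with eigenvalue $\lambda>0$.
If $I(x,y)\subset Z$ for every pair $\{x,y\}$ in the support of $v$, then
$\lambda=1$.
\end{proposition}

\begin{proof}
Let $E$ be the union of the sets $I(x,y)\cap J$ over the support of $v$. It is
finite by (Z1). Suppose that $\Theta\in\Th$ separates a pair $\{x,y\}$ of the
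support. By Lemma \ref{lem:sector}(1), (R2) and (Z2),
\begin{itemize}
\item[$(*)$] $I(x,y)$ contains the critical point $\g(\Theta)$ in case (J), and two
distinct points of $\g(\Theta)$ in case (F).
\end{itemize}
In both cases $f(I(x,y))$ contains the point $\g(\tau\Theta)$.

So for every pair $\{x,y\}$ of the support, the regulated tree $f(I(x,y))$ contains
all the points $\g(\tau\theta_j)$. It therefore contains $I(x',y')$ for every term
$\{x',y'\}$ of $A\{x,y\}$. Since $Av=\lambda v$, each pair of the support is such a
term. Hence $E\subset f(E)$, and as $E$ is finite, $f$ permutes $E$.

Consequently $E$ contains no critical point, and no two points with the same
image. By $(*)$, no pair of the support is separated. Each is thus sent by $A$ to
a single pair, so $Av$ and $v$ have the same sum of coordinates.
\end{proof}

\subsection{The comparison with the Hubbard tree}

\begin{proof}[Proof of Theorem \ref{thm:main}]
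Let $\EEE$ be the set of edges of $H_f$ not contained in $Z$, and let $B$ be the
corresponding diagonal block of the incidence matrix $D$. Since $f(Z)\subset Z$,
the matrix $D$ is block triangular, with a second diagonal block $D_Z$ for the
edges contained in $Z$. Every iterate of $f$ is injective on each internal ray, so
by (Z1) the entries of $D_Z^n$ are bounded independently of $n$. Thus
$\rho(D_Z)\le1$, and Proposition \ref{prop:markov} gives
\begin{equation}\label{eq:h}
h(H_f,f)=\log\max\{1,\rho(B)\}.
\end{equation}

Say that an angle $x\in P$ is \emph{attached} to a postcritical point $a$ if
$[\g(x),a]\subset Z$. For $\theta\in\Theta\in\Th$ and $n\ge1$, the angle
$\tau^n\theta$ is attached to $f^n(c_\Theta)$. So every angle of $P$ is attached to
some postcritical point, and every postcritical point has an attached angle. If
$x,y$ are attached to $a,b$, then by \eqref{eq:slide} the function $\chi_{x,y}$ is
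the indicator of $[a,b]\cap X$, and $[a,b]$ is a union of edges of $H_f$ or a
point of $Z$.

Choose a point $z_e\in X$ in the interior of each edge $e\in\EEE$, and define a
matrix $C$ by
\[C_{e,\{x,y\}}=\chi_{x,y}(z_e).\]
This entry is $1$ if $e\subset[a,b]$ and $0$ otherwise. Every edge lies between two
postcritical points, so $C$ has no zero row. The column of $\{x,y\}$ vanishes only
if $I(x,y)\subset Z$. The preimages of $z_e$ in $H_f$ lie in $X$, one in the
interior of each edge $e'$ with $e\subset f(e')$. Evaluating Proposition
\ref{prop:transfer} at $z_e$ and comparing with \eqref{eq:A}, we obtain
\[BC=CA.\]

If $\EEE\ne\emptyset$, let $u$ be a non-negative left eigenvector of $B$ for
$\rho(B)$. Then $uC\ne0$ and $(uC)A=\rho(B)\,uC$, so $\rho(B)\le\rho(A)$. Since
$\rho(A)\ge1$, in all cases $\max\{1,\rho(B)\}\le\rho(A)$.

Conversely, let $v$ be a non-negative right eigenvector of $A$ for $\rho(A)$. Then
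$B(Cv)=\rho(A)\,Cv$. If $Cv\ne0$, this gives $\rho(A)\le\rho(B)$. If $Cv=0$, the
columns of $C$ vanish on the support of $v$, and $\rho(A)=1$ by Proposition
\ref{prop:degenerate}. Hence $\rho(A)=\max\{1,\rho(B)\}$, and the theorem follows
from \eqref{eq:h}.
\end{proof}

\begin{thebibliography}{BFH}

\bibitem[AM]{AM} L.~Alsed\`a and M.~Misiurewicz, \emph{Semiconjugacy to a map of a
constant slope}, Discrete Contin. Dyn. Syst. Ser. B \textbf{20} (2015), 3403--3413.

\bibitem[BFH]{BFH} B.~Bielefeld, Y.~Fisher and J.~Hubbard, \emph{The classification
of critically preperiodic polynomials as dynamical systems}, J. Amer. Math. Soc.
\textbf{5} (1992), 721--762.

\bibitem[DH]{DH} A.~Douady and J.~H.~Hubbard, \emph{\'Etude dynamique des
polyn\^omes complexes}, Publ. Math. d'Orsay, 1984--1985, Expos\'es II--IV.

\bibitem[G]{G} Y.~Gao, \emph{On Thurston's core entropy algorithm}, Trans. Amer.
Math. Soc. \textbf{373} (2020), 747--776. Numbering refers to arXiv:1511.06513.

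\bibitem[G2]{G2} Y.~Gao, \emph{Continuity of biaccessibility dimension for
polynomials}, arXiv:2610.22870.

\bibitem[GT]{GT} Y.~Gao and G.~Tiozzo, \emph{The core entropy for polynomials of
higher degree}, J. Eur. Math. Soc. \textbf{24} (2022), 2555--2603.

\bibitem[HJ]{HJ} R.~A.~Horn and C.~R.~Johnson, \emph{Matrix Analysis}, 2nd ed.,
Cambridge University Press, 2013.

\bibitem[J]{J} W.~Jung, \emph{Core entropy and biaccessibility of quadratic
polynomials}, arXiv:1401.4792.

\bibitem[LTW]{LTW} K.~Lindsey, G.~Tiozzo and C.~Wu, \emph{Master Teapots and entropy
algorithms for the Mandelbrot set}, arXiv:2112.14590.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed.,
Princeton University Press, 2006.

\bibitem[MS]{MS} M.~Misiurewicz and W.~Szlenk, \emph{Entropy of piecewise monotone
mappings}, Studia Math. \textbf{67} (1980), 45--63.

\bibitem[P1]{P1} A.~Poirier, \emph{Critical portraits for postcritically finite
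polynomials}, Fund. Math. \textbf{203} (2009), 107--163.

\bibitem[P2]{P2} A.~Poirier, \emph{On postcritically finite polynomials, part 2:
Hubbard trees}, arXiv:math/9307235.

\bibitem[T+]{TG} W.~P.~Thurston, H.~Baik, Y.~Gao, J.~H.~Hubbard, Tan Lei,
K.~A.~Lindsey and D.~P.~Thurston, \emph{Degree-$d$-invariant laminations}, in
\emph{What's Next?}, Ann. of Math. Stud. \textbf{205}, Princeton University Press,
2020, 259--325.

\bibitem[Ti]{Ti} G.~Tiozzo, \emph{Continuity of core entropy of quadratic
polynomials}, Invent. Math. \textbf{203} (2016), 891--921.

\bibitem[Z]{Z} J.~Zeng, \emph{Criterion for rays landing together},
arXiv:1503.05931.

\end{thebibliography}

\end{document}
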